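\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\cO{\mathcal O}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cC{\mathcal C}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cS{\mathcal S}\def\cQ{\mathcal Q}
\def\sA{\mathscr A}\def\sB{\mathscr B}\def\sD{\mathscr D}\def\sG{\mathscr G}
\def\sH{\mathscr H}\def\sR{\mathscr R}\def\sX{\mathscr X}\def\sY{\mathscr Y}
\def\fp{\mathfrak p}\def\Lie{\operatorname{Lie}}\def\Gal{\operatorname{Gal}}
\def\pr{\operatorname{pr}}\def\ov{\overline}
\newcommand{\head}[1]{\vskip5mm\noindent{\bf #1}\par\nobreak}
\newcommand{\para}[1]{\vskip2mm\noindent{\bf #1}}
\newcommand{\pf}{\vskip1.5mm\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\par}

\begin{document}
\title[Fixed points in buildings and tamely-ramified descent]
{Fixed points of finite groups in Bruhat-Tits buildings and tamely-ramified descent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

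\begin{abstract}
Let $H$ be a connected reductive group over a Henselian discretely valued field $K$ whose residue field is separably closed, possibly imperfect. Let $\Theta$ be a finite group of automorphisms of $H$ whose order is invertible in the residue field. A theorem of Prasad, extending one of Prasad and Yu, says that Bruhat-Tits theory passes from $H$ to $G=(H^\Theta)^\circ$, the building of $G(K)$ being the set of $\Theta$-fixed points in the building of $H(K)$. We give a short proof. We also recover tamely-ramified descent, of buildings and of quasi-splitness, without using any classification.
\end{abstract}
\maketitle

\noindent{\bf Introduction.} This paper gives a new proof of the main theorem of Prasad's paper [P3], in the same generality. No result of [P3] is assumed.

Let $K$ be a field with a discrete valuation $\omega$. We suppose that the valuation ring $\cO$ is Henselian and that the residue field $\kappa$ is separably closed, of characteristic $p\geqslant 0$. Let $H$ be a connected reductive $K$-group for which Bruhat-Tits theory is available in the sense of [P2]. This means that there are an enlarged building $\cB=\cB(H/K)$ and group schemes $\sH_\Omega$ with the properties (B1)--(B6) recalled in 1.5.

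Let $\Theta$ be a finite group of $K$-automorphisms of $H$ whose order is invertible in $\kappa$. As in [P3], $\Theta$ acts on $\cB$ by isometries, with $\theta(hx)=\theta(h)\theta(x)$. The group $G:=(H^\Theta)^\circ$ is reductive [Ri, Prop.\,10.1.5]. The theorem to be proved (Theorem 3.7) is that {\em Bruhat-Tits theory is available for $G$ over $K$, with $\sB:=\cB^\Theta$ as the enlarged building of $G(K)$.} For perfect residue fields it is due to Prasad and Yu [PY1]. The general case is in [P3, \S\S2--3]; see also [KP, Ch.\,12].

Our proof rests on two observations.

(1) If $x,y\in\sB$, the vector $y-x$ is a $\Theta$-invariant central real cocharacter of the reductive quotient attached to $\{x,y\}$. So it belongs to {\em every} maximal torus of the fixed-point group (Proposition 2.2). This yields the apartments. It replaces the construction of $\Theta$-stable tori by cohomology and equivariant lifting, the dimension count with maximal facets, and the reductions to derived groups and Levi subgroups in [P3, 2.6--2.13].

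(2) The parahoric group scheme of $G$ at a point near $x$ is a dilatation of the one at $x$ (Proposition 3.1). Consequently, the points at which a given root occurs in the pseudo-reductive quotient form a union of parallel hyperplanes. We thus have the walls and their reflections from the start, and the facets are those of a Euclidean reflection group. In [P3, 3.5--3.16] facets are defined through fixed-point sets of parahoric subgroups, and convexity, boundedness, the existence of galleries and thinness each need their own argument before a recognition theorem for buildings is applied. None of these arguments is needed here.

Several ingredients come from earlier work. Our apartments and group schemes are those of [PY1] and [P3]. The central torus used in (1) is suggested by [P3, Prop.\,2.6], which goes back to [PY1, Prop.\,1.1]. The method of conjugating apartments by lifting tori from a special fiber is that of [BrT2, \S5] and [P2]. Yu [Y] used dilatations to construct the group schemes of the theory. Our definition of walls reverses the familiar description of the roots of a reductive quotient in terms of affine roots [T, 3.5].

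Section 1 collects the definitions and the general facts that we use, and the theorem is proved in \S\S2--3. In \S4 we derive its two applications in [P3]: tamely-ramified descent of the building, which goes back to Rousseau [Rou] (see also [P1]), and the descent of quasi-splitness, due to Prasad and to Gille [Gi].

\head{1. Preliminaries}

\para{1.1. Notation.} For a split torus $S$, put $V(S)=\mathbb R\otimes{\rm X}_*(S)$. If $X$ is a connected reductive $K$-group, $\sD(X)$ is its derived group and $C_X$ its maximal split central torus. The homomorphism $\nu_X:X(K)\to V(C_X)$ is defined by $\chi(\nu_X(g))=-\omega(\chi(g))$ for all $K$-characters $\chi$ of $X$. It vanishes on bounded subgroups, and its image is a lattice. For a split $K$-torus $S$, the kernel of $\nu_S$ is the maximal bounded subgroup $S_b$ of $S(K)$. If $Z$ is the centralizer of a maximal split torus $S$ of $X$, then $\nu_Z$ extends $\nu_S$ and has bounded kernel, by the theorem of Bruhat, Tits and Rousseau [P2, 1.1, 1.5, 1.6].

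\para{1.2. Groups over $\kappa$.} Let $\cX$ be a smooth connected affine $\kappa$-group and $\sR(\cX)$ its $\kappa$-unipotent radical. The group $\cX(\kappa)$ is Zariski-dense in $\cX$ and permutes the maximal tori transitively. Given a torus $\cS\subset\cX$ and $v\in V(\cS)$, choose $\lambda\in{\rm X}_*(\cS)$ on which every weight of $\cS$ in $\Lie\cX$ has the same sign ($+$, $-$ or $0$) as on $v$, and put
$$Q_\cX(v)=P_\cX(\lambda)\,\sR(\cX).$$
Here $P_\cX(\lambda)$ is the subgroup of those $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. The groups $Q_\cX(v)$ are the pseudo-parabolic subgroups of $\cX$. We use the following standard facts [CGP, \S\S2.1--2.3, Prop.\,3.5.1, Thm.\,C.2.15].

(a) $Q_\cX(v)$ is smooth, connected and independent of $\lambda$. Its Lie algebra is the sum of $\Lie\sR(\cX)$ and the weight spaces for the weights $a$ with $a(v)\geqslant0$.

Now let $\cS$ be maximal, and let $\Phi(\cX)$ be the set of nonzero weights of $\cS$ in $\Lie(\cX/\sR(\cX))$.

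(b) $\Phi(\cX)$ is a root system. For each root $a$, some element of $\cX(\kappa)$ normalizes $\cS$ and acts on $V(\cS)$ as a reflection in $\ker a$.

(c) The pseudo-parabolic subgroups containing $\cS$ are the $Q_\cX(v)$ with $v\in V(\cS)$. We have $Q_\cX(w)\subset Q_\cX(v)$ if and only if every root that is nonnegative on $w$ is nonnegative on $v$.

(d) $\Phi(Q_\cX(v))=\{a\in\Phi(\cX)\mid a(v)=0\}$.

\para{1.3. Models.} A {\em model} of a smooth connected affine $K$-group $X$ is a smooth affine $\cO$-group scheme $\sX$ with generic fiber $X$. Its special fiber is denoted by $\ov\sX$, and $\sX(\cO)\to\ov\sX(\kappa)$ is onto by Hensel's lemma. We call $\sX$ {\em connected} if $\ov\sX$ is connected. Removing the non-identity components of $\ov\sX$ leaves a connected model $\sX^\circ$ [PY2, 3.5].

(a) {\em Extension} [BrT2, 1.7]. If $\sX,\sY$ are models of $X,Y$, a homomorphism $X\to Y$ that takes $\sX(\cO)$ into $\sY(\cO)$ extends uniquely to $\sX\to\sY$. So a model is determined by its group of $\cO$-points. If $\sX$ is connected, the extension factors through $\sY^\circ$, and hence $\sX(\cO)$ maps into $\sY^\circ(\cO)$.

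(b) {\em Dilatation} [BLR, \S3.2], [MRR, Theorem in \S1.2]. Let $\cQ\subset\ov\sX$ be a smooth connected subgroup. There is a connected model $\sX'$ of $X$, the dilatation of $\sX$ along $\cQ$, whose points in any flat $\cO$-algebra are the points of $\sX$ that reduce into $\cQ$. The group $\ov{\sX'}$ is an extension of $\cQ$ by a vector group. Taking dual numbers, we see that $\Lie\sX'$ is the inverse image of $\Lie\cQ$ in $\Lie\sX$.

(c) {\em Tori} [SGA3, Exp.\,IX, 2.5, 6.8; Exp.\,XI, \S\S4--5], cf.\,[P2, Prop.\,2.1]. By a {\em torus of $\sX$} we mean a split $K$-torus $S\subset X$ with $S_b\subset\sX(\cO)$. Such an $S$ is the generic fiber of a closed split $\cO$-torus of $\sX^\circ$. We write $\ov S$ for the special fiber and identify $V(\ov S)$ with $V(S)$. Every $\kappa$-torus in $\ov\sX$ containing $\ov S$ is $\ov{S'}$ for a torus $S'\supset S$ of $\sX$. For tori $S,S'$ of $\sX$, an element of $\ov\sX{}^\circ(\kappa)$ conjugating $\ov S$ to $\ov{S'}$ lifts to an element of $\sX^\circ(\cO)$ conjugating $S$ to $S'$. It follows that a torus $S$ of $\sX$ is maximal if and only if $\ov S$ is maximal, and that {\em the maximal tori of $\sX$ are conjugate under $\sX^\circ(\cO)$.}

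(d) {\em Fixed points} [E, \S3], [CGP, Prop.\,A.8.10]. If $\Theta$ acts on a smooth affine group scheme over $\cO$ or $\kappa$, the fixed points form a smooth closed subgroup scheme. Its formation commutes with base change, and its Lie algebra is the space of $\Theta$-invariants.

\vskip1mm
The following lemma is known; cf.\,[CGP, Prop.\,A.8.14] and [P3, 3.7(iii)].

\para{Lemma 1.4.} {\em Let $\Theta$ act on a smooth connected affine $\kappa$-group $\cX$, and put $\cY=(\cX^\Theta)^\circ$. Let $R$ be the quotient of $\cX_{\bar\kappa}$ by its unipotent radical, where $\bar\kappa$ is an algebraic closure of $\kappa$. Then:

{\rm(i)} $\cY_{\bar\kappa}\to(R^\Theta)^\circ$ is surjective;

{\rm(ii)} $\sR(\cY)=(\sR(\cX)^\Theta)^\circ$;

{\rm(iii)} $Q_\cY(v)=(Q_\cX(v)^\Theta)^\circ$ for every torus $\cS\subset\cY$ and $v\in V(\cS)$.}

\pf Taking $\Theta$-invariants is exact, so the map in (i) is surjective on Lie algebras, hence surjective. As $(R^\Theta)^\circ$ is reductive, $\sR(\cY)$ has trivial image in $R$. Its $\cX(\kappa)$-conjugates therefore generate a smooth connected normal $\kappa$-subgroup which is unipotent. So $\sR(\cY)\subset\sR(\cX)$, which gives (ii). In (iii), the cocharacter $\lambda$ is fixed by $\Theta$, so $Q_\cX(v)$ is $\Theta$-stable. By (ii) and 1.2(a), the left side is contained in the right side and has the same Lie algebra. Both are smooth and connected.\fin

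\para{1.5. Bruhat-Tits theory.} Following [P2, 1.8--1.9], we say that Bruhat-Tits theory is available for $H$ over $K$, with enlarged building $\cB$, if the six conditions below hold.

\vskip1mm
(B1) As a metric space, $\cB=V(C_H)\times\cB'$ with $\cB'$ a thick affine building. The group $H(K)$ acts on the first factor by the translations $\nu_H$ and on the second by polysimplicial isometries. Apartments and facets of $\cB$ are the products of $V(C_H)$ with those of $\cB'$. The group $\sD(H)(K)$ is transitive on the pairs formed by an apartment and a chamber in it.

(B2) There is an equivariant bijection $T\mapsto A(T)$ from the maximal split tori of $H$ to the apartments, and $A(T)$ is a Euclidean affine space under $V(T)$. The normalizer of $T$ in $H(K)$ acts on it by affine maps whose linear parts are given by conjugation. If $Z$ is the centralizer of $T$, then $z\in Z(K)$ acts as the translation $\nu_Z(z)$.

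(B3) For each nonempty bounded subset $\Omega$ of an apartment, there is a model $\sH_\Omega$ of $H$ such that $\sH_\Omega(\cO)$ is the pointwise stabilizer of $\Omega$ in $H(K)$.

(B4) The model $\sH^\circ_\Omega$ is the same for all $\Omega$ contained in a given facet $F$; call it $\sH_F^\circ$. The fixed-point set of $\sH^\circ_F(\cO)$ is the closure $\ov F$.

(B5) Write $F'\prec F$ for $F'\subset\ov F$. If $F'\prec F$ are facets in $A(T)$, $x\in F'$ and $x+v\in F$, then $\sH_F^\circ$ is the dilatation of $\sH^\circ_{F'}$ along the subgroup $Q(v)$ of $\ov\sH{}^\circ_{F'}$. This subgroup, being the image of $\ov\sH{}^\circ_F$, depends only on $F'$ and $F$; call it $\fp(F'/F)$.

(B6) The map $F\mapsto\fp(F'/F)$ is a bijection from the facets $F\succ F'$ to the pseudo-parabolic subgroups of $\ov\sH{}^\circ_{F'}$, and $F_1\prec F_2$ if and only if $\fp(F'/F_1)\supset\fp(F'/F_2)$.

\vskip1mm
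Condition (B5) is a restatement of [P2, 1.9(1)--(4)]. Those four assertions say that $\ov\sH{}^\circ_F\to\ov\sH{}^\circ_{F'}$ has smooth unipotent kernel, that its image is pseudo-parabolic, that the roots occurring in the image are those with $a(v)\geqslant0$, and that $\sH^\circ_F(\cO)$ consists of the elements of $\sH^\circ_{F'}(\cO)$ that reduce into the image. The equivalence is immediate from 1.2(c) and 1.3(a),(b). In [P2] it is also required that, for $\Omega\subset A(T)$, the torus $T$ extend to a closed torus of $\sH_\Omega^\circ$ with maximal special fiber. This follows from 1.3(c), since $T_b$ fixes $A(T)$ pointwise.

We recall that $\cB$ is a complete CAT(0) space. In particular geodesics are unique, and a finite group of isometries has a fixed point in every nonempty closed convex set that it stabilizes [BrT1, 3.2.4]. Bounded subgroups of $H(K)$ have bounded orbits [P2, Prop.\,1.12].

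\para{1.6. Translations.} Let $\Omega$ be as in (B3). Every $T$ with $\Omega\subset A(T)$ is a maximal torus of $\sH_\Omega$. By the conjugacy in 1.3(c), there are no other maximal tori of $\sH_\Omega$.

For a split torus $S\subset H$, let $\cB^S$ denote the fixed-point set of $S_b$. It is closed and convex, and by the preceding remark it is the union of the $A(T)$ with $T\supset S$. For $x\in\cB^S$ and $v\in V(S)$ we form $x+v\in\cB^S$ in any such apartment containing $x$. The map $v\mapsto x+v$ takes line segments to constant-speed geodesics and takes $\nu_S(s)$ to $sx$. These two properties determine it, because the convex hull of the lattice $\nu_S(S(K))$ is $V(S)$. Hence $x+v$ is independent of $T$, and
\begin{equation}
\gamma(x+v)=\gamma x+\gamma v\qquad\text{for all }\gamma\in H(K)\rtimes\Theta.\tag{$*$}
\end{equation}
Here $\gamma v\in V(\gamma(S))$ is defined by the action of $\gamma$ on $H$.

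\head{2. The apartments of $\sB=\cB(H/K)^\Theta$}

\para{2.1. The group schemes $\sG_\Omega$.} Let $\Omega\subset\sB$ be a nonempty bounded subset of an apartment of $\cB$. By 1.3(a), $\Theta$ acts on $\sH_\Omega$. The scheme $\sH_\Omega^\Theta$ is smooth over $\cO$, so its irreducible components are disjoint. Thus the closure $\sG_\Omega$ of $G$ in it is open and closed. It is a model of $G$, and $\sG_\Omega(\cO)=G(K)\cap\sH_\Omega(\cO)$ is the pointwise stabilizer of $\Omega$ in $G(K)$. The special fiber of $\sG_\Omega^\circ$ is $((\ov\sH{}_\Omega^\circ)^\Theta)^\circ$. We put $P_\Omega=\sG_\Omega^\circ(\cO)$, and write $\sG_x$, $P_x$, $\sH_x$ when $\Omega=\{x\}$.

\para{Proposition 2.2.} {\em Let $x,y\in\sB$, and let $S$ be a maximal torus of $\sG_{\{x,y\}}$. Then $y\in x+V(S)$.}

\pf Put $\sH=\sH^\circ_{\{x,y\}}$ and choose a maximal torus $T\supset S$ of $\sH$. By 1.6, $y=x+v$ with $v\in V(T)$. Let $R$ be the quotient of $\ov\sH_{\bar\kappa}$ by its unipotent radical, and $D$ the maximal central torus of $R$. We regard $\ov T$ as a maximal torus of $R$, so that $V(D)\subset V(T)$.

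Let $\Gamma$ be the stabilizer of $T$ in $\sH(\cO)\rtimes\Theta$. It fixes $x$ and $y$, so by $(*)$ it fixes $v$. Every element of the Weyl group of $R$ is represented in $\ov\sH(\kappa)$, since the normalizer of $\ov T$ is smooth and $\kappa$ is separably closed. By 1.3(c) it is then represented in $\Gamma$. Hence $v\in V(D)$. The map $\Gamma\to\Theta$ is onto by the conjugacy of maximal tori, and $\sH(\cO)$ acts trivially on $D$. Hence $v\in V(D)^\Theta=V((D^\Theta)^\circ)$.

By Lemma 1.4(i), $\ov S$ is a maximal torus of $(R^\Theta)^\circ$. It therefore contains the central torus $(D^\Theta)^\circ$, and so $v\in V(S)$.\fin

\vskip2mm
For a maximal split torus $S$ of $G$, put $\sA(S)=\sB\cap\cB^S$. These sets are the {\em apartments} of $\sB$.

\para{Proposition 2.3.} {\em {\rm(i)} $\sA(S)$ is nonempty, and equals $x+V(S)$ for each of its points $x$. In particular, it is an affine subspace of an apartment of $\cB$.

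{\rm(ii)} Any two points of $\sB$ lie in an apartment of $\sB$.

{\rm(iii)} Let $\Omega$ be a nonempty bounded subset of an apartment of $\sB$. The maximal tori of $\sG_\Omega$ are the $S$ with $\Omega\subset\sA(S)$, and $P_\Omega$ is transitive on the apartments containing $\Omega$.}

\pf (i) The nonempty closed convex set $\cB^S$ is $\Theta$-stable, so it contains a fixed point $x$. By $(*)$, $x+V(S)\subset\sA(S)$. If $y\in\sA(S)$, then $S$ is a maximal torus of $\sG_{\{x,y\}}$, so $y\in x+V(S)$.

(ii) Given $x,y\in\sB$, let $S_0$ be a maximal torus of $\sG_{\{x,y\}}$, so that $y\in x+V(S_0)$. If $S_1\supset S_0$ is a torus of $\sG_x$, then $y\in x+V(S_1)\subset\cB^{S_1}$, whence $S_1=S_0$. Thus $S_0$ is a maximal torus of $\sG_x$. Choose a maximal split torus $S\supset S_0$ of $G$ and a point $z\in\sA(S)$. Then $S_0$ is a maximal torus of $\sG_{\{x,z\}}$. By Proposition 2.2, $x$ lies in $z+V(S_0)\subset\sA(S)$, and hence so does $y$.

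(iii) Each $S$ with $\Omega\subset\sA(S)$ is a maximal torus of $\sG_\Omega$. Both assertions now follow from the conjugacy in 1.3(c).\fin

\para{Proposition 2.4.} {\em Conditions {\rm(B2)} and {\rm(B3)} hold for $G$ and $\sB$.}

\pf Condition (B3) was checked in 2.1. By $(*)$, $g\in G(K)$ maps $\sA(S)$ to $\sA(gSg^{-1})$ by an affine map whose linear part is given by conjugation. So if $Z$ is the centralizer of $S$ in $G$, then $Z(K)$ acts on $\sA(S)$ through a homomorphism $\tau:Z(K)\to V(S)$. We identify $\tau$ as in [PY1, 1.6]. It agrees with $\nu_Z$ on $S(K)$, and it vanishes on the bounded group $\ker\nu_Z$. These two subgroups generate a subgroup of finite index, so $\tau=\nu_Z$.

Finally, suppose that $\sA(S)=\sA(S')$. Let $x$ be a point of this apartment and $s'\in S'_b$. The elements $ss's^{-1}$, $s\in S(K)$, fix $x$, so they form a bounded set. Looking at their matrix entries in a faithful representation in which $S$ is diagonal, we see that $s'$ centralizes $S$. As $S'_b$ is Zariski-dense in $S'$, the two maximal split tori commute, and so $S=S'$.\fin

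\head{3. Bruhat-Tits theory for the fixed-point group}

\vskip2mm
Let $S$ be a maximal split torus of $G$, with normalizer $N$, centralizer $Z$, root system $\Phi$ and apartment $\sA$, and let $C=C_G$. For $x\in\sA$, the torus $\ov S$ is maximal in $\ov\sG{}_x^\circ$. In the notation of 1.2 we put
$$\Phi_x=\Phi(\ov\sG{}^\circ_x)\subset\Phi,\qquad Q_x(v)=Q_{\ov\sG{}_x^\circ}(v)\quad(v\in V(S)).$$

\para{Proposition 3.1.} {\em Let $x\in\sA$. For all sufficiently small $v\in V(S)$, the model $\sG^\circ_{x+v}$ is the dilatation of $\sG_x^\circ$ along $Q_x(v)$, and
$$\Phi_{x+v}=\{a\in\Phi_x\mid a(v)=0\}.$$}

\pf Let $v$ be so small that $x$ lies in the closure of the facet of $\cB$ containing $y=x+v$. By (B5) for $H$, the model $\sH_y^\circ$ is the dilatation of $\sH_x^\circ$ along $\cQ=Q_{\ov\sH{}^\circ_x}(v)$. By Lemma 1.4(iii), $Q_x(v)=(\cQ^\Theta)^\circ$. Let $\sG'$ be the dilatation of $\sG_x^\circ$ along $Q_x(v)$.

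The elements of $\sG'(\cO)$ reduce into $\cQ$, so they fix $y$. Since $\sG'$ is connected, $\sG'(\cO)\subset P_y$ by 1.3(a). Conversely, $P_y\subset\sH_y^\circ(\cO)$ fixes $x$, so there is a homomorphism $\sG_y^\circ\to\sG_x^\circ$. Its composite with $\sG_x^\circ\to\sH_x^\circ$ factors through $\sH_y^\circ$. The image of $\ov\sG{}_y^\circ$ is therefore a connected subgroup of $\cQ^\Theta$, and so $P_y\subset\sG'(\cO)$. Thus $\sG_y^\circ=\sG'$.

Now $\ov\sG{}_y^\circ$ is an extension of $Q_x(v)$ by a vector group, and the formula follows from 1.2(d).\fin

\para{3.2. Walls.} For $a\in\Phi$, let $\sA_a=\{x\in\sA\mid a\in\Phi_x\}$. Proposition 3.1 says that, near a point $x$, this set coincides with $x+\ker a$ if $a\in\Phi_x$, and is empty otherwise. So it meets each hyperplane parallel to $\ker a$ in an open and closed subset, and it is a locally finite union of such hyperplanes. These hyperplanes, for all $a\in\Phi$, are the {\em walls} of $\sA$. The walls through $x$ are precisely the $x+\ker a$ with $a\in\Phi_x$. By transport of structure, $g\in G(K)$ takes the walls of $\sA$ to those of $g\sA$.

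The {\em facets} and {\em chambers} of $\sA$ are by definition those of this hyperplane arrangement.

\para{Proposition 3.3.} {\em The orthogonal reflection in any wall through $x$ is induced by an element of $P_x\cap N(K)$. The reflections in the walls generate a group that is transitive on the chambers of $\sA$, and the facets make $\sA/V(C)$ a product of irreducible Euclidean Coxeter complexes.}

\pf Let $a\in\Phi_x$. By 1.2(b) and 1.3(c), some element of $P_x\cap N(K)$ acts on $V(S)$ as a reflection in $\ker a$. It acts on $\sA$ as an isometry fixing $x$, which proves the first assertion.

The walls thus form a locally finite set of hyperplanes that is stable under the reflection in each of them. By the theory of Euclidean reflection groups [Bou, Ch.\,V, \S3], it only remains to show that the chambers are bounded modulo $V(C)=\bigcap_{a\in\Phi}\ker a$. As $\sA_a$ is stable under the lattice $\nu_S(S(K))$, it suffices to show that $\sA_a$ is nonempty for every $a\in\Phi$.

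Let $\mathfrak g_{a,x}$ be the $a$-weight space of $\Lie\sG_x^\circ$; it is a lattice in the $a$-weight space of $\Lie G$. If $a\notin\Phi_x$, its reduction lies in $\Lie\sR(\ov\sG{}^\circ_x)\subset\Lie Q_x(v)$. Then $\mathfrak g_{a,x+v}=\mathfrak g_{a,x}$ for small $v$, by Proposition 3.1 and 1.3(b). So if $\sA_a$ were empty, $\mathfrak g_{a,x}$ would be independent of $x$. This is impossible, because $\mathfrak g_{a,sx}=a(s)\mathfrak g_{a,x}$ for $s\in S(K)$.\fin

\para{3.4. The building axioms.} Let $\cF_x$ be the facet of $\sA$ containing $x$. If $x+v\in\cF_x$, then every root in $\Phi_x$ vanishes on $v$, so $Q_x(v)=\ov\sG{}^\circ_x$ by 1.2(c). By Proposition 3.1, the map $y\mapsto P_y$ is therefore locally constant on each facet. Facets being convex, {\em it is constant on each facet}. In particular $P_x$ fixes $\ov{\cF_x}$ pointwise.

Since $P_x$ is transitive on the apartments through $x$, the set $\cF_x$ is a facet of each of them. So $\sB$ is partitioned into facets, and $G(K)$ permutes them. By Proposition 2.3, any two facets $\cF_x,\cF_y$ lie in an apartment, and any two such apartments are related by an element of $P_{\{x,y\}}\subset P_x\cap P_y$. This element fixes $\ov{\cF_x}\cup\ov{\cF_y}$ pointwise.

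Every maximal split torus of $G$ contains $C$. So by 1.6, $V(C)$ acts on $\sB$, commuting with $G(K)$ and stabilizing every apartment and every facet. Together with Proposition 3.3, what we have just shown says that $\sB':=\sB/V(C)$ {\em is an affine building}. We give it the quotient metric, which on each apartment is the Euclidean metric of $\sA/V(C)$.

\para{Proposition 3.5.} {\em Conditions {\rm(B4), (B5)} and {\rm(B6)} hold for $G$ and $\sB$.}

\pf If $x\in\Omega\subset\cF_x$, then $P_x$ fixes $\Omega$ pointwise, so $P_x\subset P_\Omega\subset P_x$ by 1.3(a). This is the first part of (B4).

Let $\cF'\prec\cF$, $x\in\cF'$ and $x+v\in\cF$. For $0<t\leqslant1$ we have $x+tv\in\cF$ and $Q_x(tv)=Q_x(v)$. So (B5) is Proposition 3.1.

Two facets $\cF_1,\cF_2\succ\cF'$ lie in a common apartment; choose $x+v_i\in\cF_i$ there. Both facets are on the same side as $x$ of every wall not containing $x$. Hence $\cF_1\prec\cF_2$ if and only if every root in $\Phi_x$ that is nonnegative on $v_2$ is nonnegative on $v_1$. By 1.2(c) this means $Q_x(v_1)\supset Q_x(v_2)$. Moreover, any pseudo-parabolic subgroup of $\ov\sG{}^\circ_x$ contains a maximal torus. By 1.3(c) and Proposition 2.3(iii), this torus comes from an apartment through $x$. For that apartment the subgroup is $Q_x(v)$, with $v$ as small as we please. This proves (B6).

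It remains to show that a point $z$ fixed by $P_x$ lies in $\ov{\cF_x}$. If not, let $y$ be the last point of the segment $[xz]$ in $\ov{\cF_x}$, and take $y'$ on the segment, beyond $y$, so close to $y$ that $\cF_y\prec\cF_{y'}$. As $P_x$ fixes $y'$, we have $P_x\subset P_{y'}$, and so $\fp(\cF_y/\cF_x)\subset\fp(\cF_y/\cF_{y'})$. Now (B6) gives $y'\in\ov{\cF_x}$, a contradiction.\fin

\para{Proposition 3.6.} {\em Condition {\rm(B1)} holds for $G$ and $\sB$.}

\pf In view of 3.4, three points remain.

{\em Thickness.} Let $\cF_x$ be a face of codimension $1$ of a chamber $\cC$. By Proposition 3.3 some element of $P_x$ moves $\cC$, so by (B6) the subgroup $\fp(\cF_x/\cC)$ is not normal in the connected group $\ov\sG{}^\circ_x$. As subgroups of finite index in $\ov\sG{}^\circ_x(\kappa)$ are Zariski-dense, it has infinitely many conjugates. So the $P_x$-orbit of $\cC$ is infinite.

{\em Transitivity.} The group $\sD(G)(K)$ is transitive on the maximal split tori of $G$ [Bo, Thm.\,20.9], and hence on the apartments. By Proposition 3.3, it suffices to show that each element of $P_x$ agrees on $\sA$ with an element of $\sD(G)(K)$, for $x\in\sA$. Choose $\lambda\in{\rm X}_*(S)$ with centralizer $Z$. Let $\mathscr V=U(-\lambda)\times Z(\lambda)\times U(\lambda)$ be the corresponding open cell of $\sG_x^\circ$ [CGP, Prop.\,2.1.8]. For $g\in P_x$, the dense open sets $\ov{\mathscr V}$ and $\bar g\ov{\mathscr V}$ have a $\kappa$-point in common. If $h\in P_x$ lifts it, then $h$ and $g^{-1}h$ lie in $\mathscr V(\cO)$. So $\mathscr V(\cO)$ generates $P_x$. The generic fibers of $U(\pm\lambda)$ lie in $\sD(G)$, and therefore
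$$P_x=(P_x\cap\sD(G)(K))\cdot(P_x\cap Z(K)).$$
The second factor acts on $\sA$ by translations fixing $x$, that is, trivially.

{\em The central factor.} Let $\pr:V(S)\to V(C)$ be the orthogonal projection; it is the average over the Weyl group. We claim that
$$\pr(gx-x)=\nu_G(g)\quad\text{whenever }g\in G(K)\text{ and }x,gx\in\sA.$$
Multiplying $g$ on the right by an element of the bounded group $P_x$ changes neither side, so by Proposition 2.3(iii) we may assume $g\in N(K)$. On $N(K)$ both sides are homomorphisms to $V(C)$. By (B2) they agree on the subgroup $Z(K)$, which has finite index. This proves the claim.

Fix $o\in\sA$. By the claim, the formula $\pi(gx)=\nu_G(g)+\pr(x-o)$, for $g\in G(K)$ and $x\in\sA$, defines a map $\pi:\sB\to V(C)$. Together with the quotient map, it gives a $G(K)$-equivariant bijection $\sB\to V(C)\times\sB'$. This bijection is an isometry on $\sA$, hence on every apartment, hence on $\sB$.\fin

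\vskip2mm
Propositions 2.4, 3.5 and 3.6 together give the theorem.

\para{Theorem 3.7.} {\em Bruhat-Tits theory is available for $G=(H^\Theta)^\circ$ over $K$, and $\cB(H/K)^\Theta$, with the induced metric and action, is the enlarged building of $G(K)$. The apartment of a maximal split torus $S$ is $\sA(S)$, and the group schemes are the $\sG_\Omega$ of {\rm2.1}.}

\para{Remark 3.8.} By 1.6, $\cB^S$ is the subset of $\cB$ denoted by $\cB(Z_H(S)/K)$ in [P3]. By (B4), two points $x,y$ lie in the same facet of $\sB$ if and only if $P_x=P_y$. So our apartments and facets are those of [P3, Thm.\,3.17].

\head{4. Descent from a tamely-ramified extension}

\vskip2mm
In this section $G$ is any connected reductive $K$-group. A finite tamely-ramified extension $L$ of $K$ is cyclic, has degree invertible in $\kappa$, and has residue field $\kappa$. We extend $\omega$ to $L$. When Bruhat-Tits theory is available for $G$ over $L$, it is understood, as in [P2, 1.13], that $\Gal(L/K)$ acts compatibly on $\cB(G/L)$ by isometries. All this holds if $G_L$ is quasi-split [BrT2, \S4].

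\para{Corollary 4.1.} {\em If Bruhat-Tits theory is available for $G$ over $L$, then it is available over $K$, with enlarged building $\cB(G/L)^{\Gal(L/K)}$.}

\pf Let $H={\rm R}_{L/K}(G_L)$ and $\Theta=\Gal(L/K)$, so that $H(K)=G(L)$ and $H^\Theta=G$. The maximal split tori of $H$ correspond to those of $G_L$ and have the same cocharacters [CGP, Prop.\,A.5.15]. The Weil restriction of a model $\sY$ of $G_L$ is a model of $H$ with the same integral points. Its special fiber is an extension of $\ov\sY$ by a smooth connected unipotent group [CGP, A.5.11--A.5.12]. So neutral components, roots, the subgroups $Q(v)$ and dilatations correspond, and $\cB(G/L)$ satisfies (B1)--(B6) for $H$. Now apply Theorem 3.7.\fin

\vskip2mm
The proof of the next theorem starts, as in [P3, 4.1--4.2], with an application of a theorem of Steinberg. Instead of then appealing to the classification of affine root systems, we enlarge the field.

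\para{Theorem 4.2.} {\em If $G$ is quasi-split over a finite tamely-ramified extension of $K$, then $G$ is quasi-split.}

\pf Replace $G$ by the derived group of the centralizer of a maximal split torus. We must then derive a contradiction from the assumption that $G$ is semi-simple, anisotropic and nontrivial.

Among the finite tamely-ramified extensions over which $G$ is quasi-split, choose $L$ with $L$-rank\,$G$ maximal; this rank is positive. Let $T$ be a maximal split torus of $G_L$, with centralizer $Z$, and write $\nu$ for $\nu_Z$. Put $e=[L:K]$ and $d=[\nu(Z(L)):\nu(T(L))]$. Write $2de=mq$, with $m$ invertible in $\kappa$ and $q$ a power of $p$ (take $q=1$ if $p=0$). Let $L'$ be the tamely-ramified extension of $L$ of degree $m$.

By Corollary 4.1 we may take $\cB(G/L)=\cB(G/L')^{\Gal(L'/L)}$. Let $x$ be a point fixed by $\Gal(L'/K)$. After conjugating $T$, we may assume that $x$ lies in its apartment $A$. By the choice of $L$, this is also an apartment over $L'$. So 3.2 provides $A$ with $L$-walls and $L'$-walls, and by Lemma 1.4(ii) every $L$-wall is an $L'$-wall.

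For $M=L$ or $L'$, apply the proof of Proposition 2.2 to $H={\rm R}_{M/K}(G_M)$, $\Theta=\Gal(M/K)=\langle\theta\rangle$ and $y=x$. Since $G$ is anisotropic, $R^\Theta$ contains no nontrivial torus. But $\theta$ stabilizes a Borel subgroup of $R$ and a maximal torus in it [St, Thm.\,7.5], so it fixes the sum of the positive coroots. Therefore $R$ is a torus and $V(R)^\Theta=0$.

For $M=L'$ we conclude, by 1.2(b), that {\em $x$ lies on no $L'$-wall}. For $M=L$, take $\sigma\in\Gamma$ above $\theta$. It stabilizes $A$, fixes $x$, permutes the $L$-walls, and acts on $V(T)=V(R)$ as $\theta$. So for any $o\in A$, the point $x$ is the barycenter of $o,\sigma o,\dots,\sigma^{e-1}o$. We take $o$ to be special, that is, lying on an $L$-wall of every direction [Bou, Ch.\,V, \S3.10]. The points $\sigma^io$ are then special too.

Fix a root $a$ of $G_L$ relative to $T$. Let $\Lambda\subset\Lambda'$ be the sets of values of $a(\,\cdot-o)$ on the $L$-walls, respectively the $L'$-walls, parallel to $\ker a$. Each is discrete, contains $0$, and is symmetric about each of its points, so each is a subgroup of $\mathbb R$. For $t=a(x-o)$, the barycenter formula gives $et\in\Lambda$. The product of the reflections in two parallel $L$-walls is induced by an element of $Z(L)$, so $2\Lambda\subset a(\nu(Z(L)))$. Hence
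$$mqt=2det\in2d\Lambda\subset a(\nu(T(L)))=m\cdot a(\nu(T(L')))\subset m\Lambda'.$$
Thus $\Lambda'$ contains both $et$ and $qt$. As $e$ and $q$ are coprime, $t\in\Lambda'$. So $x$ lies on an $L'$-wall, a contradiction.\fin

\vskip5mm
\centerline{\bf References}
\vskip2mm
{\parindent0pt\parskip1mm

[Bo] A.\,Borel, {\it Linear algebraic groups}, 2nd ed. Springer (1991).

[BLR] S.\,Bosch, W.\,L\"utkebohmert and M.\,Raynaud, {\it N\'eron models}. Springer (1990).

[Bou] N.\,Bourbaki, {\it Groupes et alg\`ebres de Lie}, Ch.\,IV--VI. Hermann (1968).

[BrT1] F.\,Bruhat and J.\,Tits, {\it Groupes r\'eductifs sur un corps local, I}. Publ.\,Math.\,IHES {\bf41} (1972).

[BrT2] F.\,Bruhat and J.\,Tits, {\it Groupes r\'eductifs sur un corps local, II}. Publ.\,Math.\,IHES {\bf60} (1984).

[CGP] B.\,Conrad, O.\,Gabber and G.\,Prasad, {\it Pseudo-reductive groups}, 2nd ed. Cambridge U.\,Press (2015).

[SGA3] M.\,Demazure and A.\,Grothendieck, {\it Sch\'emas en groupes, II}. Lecture Notes in Math.\,{\bf152}, Springer (1970).

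[E] B.\,Edixhoven, {\it N\'eron models and tame ramification}. Compositio Math.\,{\bf81} (1992), 291--306.

[Gi] P.\,Gille, {\it Semi-simple groups that are quasi-split over a tamely-ramified extension}. arXiv:1707.02977.

[KP] T.\,Kaletha and G.\,Prasad, {\it Bruhat-Tits theory: a new approach}. Cambridge U.\,Press (2023).

[MRR] A.\,Mayeux, T.\,Richarz and M.\,Romagny, {\it N\'eron blowups and low-degree cohomological applications}. arXiv:2001.03597.

[P1] G.\,Prasad, {\it Galois-fixed points in the Bruhat-Tits building of a reductive group}. Bull.\,Soc.\,Math.\,France {\bf129} (2001), 169--174.

[P2] G.\,Prasad, {\it A new approach to unramified descent in Bruhat-Tits theory}. Amer.\,J.\,Math.\,{\bf142} (2020). We use the numbering of arXiv:1611.07430, whose 1.8--1.9 are cited as 1.9--1.10 in [P3].

[P3] G.\,Prasad, {\it Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat-Tits theory}. Amer.\,J.\,Math.\,{\bf142} (2020); arXiv:1705.02906.

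[PY1] G.\,Prasad and J.-K.\,Yu, {\it On finite group actions on reductive groups and buildings}. Invent.\,Math.\,{\bf147} (2002), 545--560.

[PY2] G.\,Prasad and J.-K.\,Yu, {\it On quasi-reductive group schemes}. J.\,Algebraic Geom.\,{\bf15} (2006), 507--549.

[Ri] R.\,Richardson, {\it On orbits of algebraic groups and Lie groups}. Bull.\,Austral.\,Math.\,Soc.\,{\bf25} (1982), 1--28.

[Rou] G.\,Rousseau, {\it Immeubles des groupes r\'eductifs sur les corps locaux}. Thesis, Orsay (1977).

[St] R.\,Steinberg, {\it Endomorphisms of linear algebraic groups}. Mem.\,Amer.\,Math.\,Soc.\,{\bf80} (1968).

[T] J.\,Tits, {\it Reductive groups over local fields}. Proc.\,Symp.\,Pure Math.\,{\bf33}, Part I (1979), 29--69.

[Y] J.-K.\,Yu, {\it Smooth models associated to concave functions in Bruhat-Tits theory}. Panoramas et Synth\`eses {\bf47}, Soc.\,Math.\,France.
\par}

\end{document}
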